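\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\thepart}{\Alph{part}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title[Weight one deformations and the reciprocity law]
{Deformations of weight one newforms\\ and the reciprocity law}
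\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the formula of Darmon, Lauder and Rotger for the derivative of a Hida family at a classical weight one point. The endomorphism which governs the formula is read off from the reciprocity law and identified with an explicit projector.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $g=\sum a_nq^n$ be a newform in $S_1(N,\chi)$, with odd irreducible Artin representation $\varrho$. Fix a prime $p\nmid N$ and write
$$x^2-a_px+\chi(p)=(x-\alpha)(x-\beta),\qquad g_\alpha(q):=g(q)-\beta g(q^p).$$
The eigenform $g_\alpha$ is ordinary, and so lies in a Hida family $\hg$. Suppose that $g$ is \emph{regular} at $p$, meaning that $\alpha\neq\beta$, and that
\begin{equation}\tag{$\dagger$}
\text{$\varrho$ is not induced from a real quadratic field in which $p$ splits.}
\end{equation}
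Bella\"iche and Dimitrov \cite[Theorem 1.1]{BD} showed that $\hg$ is then unique, and that the weight $k$ is a local coordinate on it at $g_\alpha$. This gives a meaning to the $q$-series
$$g_\alpha':=\Big(\frac{d\hg}{dk}\Big)_{k=1}.$$

The main theorem of Darmon, Lauder and Rotger \cite[Theorem 1.10]{DLR} expresses the coefficients $a_\ell(g_\alpha')$ through $p$-adic logarithms of units and $\ell$-units. Their proof starts from the units and builds a candidate for the cohomology class of the deformation. This takes seven lemmas, two of which distinguish between exotic, CM and RM forms. The candidate is then matched with the true class because both lie in a Selmer group known to have dimension one.

The aim of this note is to show that the proof is much shorter in the opposite direction. It rests on two observations.
\begin{itemize}
\item[(a)] The reciprocity law attaches to \emph{any} first order lift of $\varrho$ an endomorphism $A$ from which all its Frobenius traces can be computed.
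\item[(b)] Let $v_\alpha$ be an $\alpha$-eigenvector of Frobenius at $p$, and let $U$ be the logarithm of the adjoint unit, viewed as an endomorphism. Then $(v_\alpha,Uv_\alpha)$ is a basis, and in this basis the endomorphism attached to $\hg$ is $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$.
\end{itemize}
No class has to be constructed. The Selmer group, its dimension and the descent of the candidate to $\Q_p$ therefore drop out, and the proof of (b) makes no use of the list of possible projective images. The theorem of Bella\"iche and Dimitrov serves only to define $g_\alpha'$. Indeed, the tangent space calculation behind it follows from the argument (Remark \ref{rem:BD}). We also obtain a closed formula for $a_\ell(g'_\alpha)$ (Corollary \ref{cor:closed}), and we do not need the assumption of \cite{DLR} that $p$ splits in the field of coefficients.

Several ingredients are borrowed. The expansion of a class in the basis $(\log\circ\,\sigma)_\sigma$, the remark that one matrix determines the expansion and detects ordinarity, and the appeal to the Baker--Brumer theorem come from \cite[\S\S3--4]{BD}. Rivero and Rotger \cite{RR} build on those computations to find the derivative of $a_p(\hg)$. The unit $U$ and the trace identity \eqref{eq:adjoint} below are taken from \cite{DLR}, whose proof of Theorem 5.3 also contains a form of (a) when $\alpha=\beta$. What is added here is (b), with its uniform proof, and the deduction of the theorem from (a) and (b) alone. No lemma of \cite{DLR} is assumed.

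Part \ref{part:regular} contains the proof. Part \ref{part:irregular} shows that (a) also yields the companion result \cite[Theorem 5.3]{DLR} for $\alpha=\beta$, with a small correction to its normalisation. That result is conditional on a conjecture, here as in \cite{DLR}, and our argument for it stays close to the original one.

\part{The regular setting}\label{part:regular}

Fix an embedding $\bar\Q\subset\bar\Q_p$, and with it a decomposition group and an inertia group $I_p$ at $p$. Write $\log$ for the $p$-adic logarithm. Frobenius elements are geometric, and $\varrho$ is normalised so that a Frobenius element at $\ell\nmid N$ has trace $a_\ell$ and determinant $\chi(\ell)$. (See Remark \ref{rem:convention} for the other convention.)

Realise $\varrho$ on a plane $V^L$ over a number field $L$ containing $\alpha$, and let $v_\alpha\in V^L$ be an $\alpha$-eigenvector of Frobenius at $p$. The group $G_\Q$ acts on $W^L:=\End(V^L)$ by $s\cdot B=\varrho(s)B\varrho(s)^{-1}$. Let $H$ be the field cut out by this action, let $G=\Gal(H/\Q)$, and let $\wp$ be the prime of $H$ given by the embedding. Choose a sufficiently large finite extension $E$ of $\Q_p$ containing $L$ and $H$, and put
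$$V=V^L\otimes_LE,\qquad W=\End(V).$$
The action of $G$ on $W$ is $E$-linear. A \emph{lift} of $\varrho$ is a continuous representation of $G_\Q$ on $V\otimes_E E[\eps]$, where $\eps^2=0$, which reduces to $\varrho$. It has the form
\begin{equation}\label{eq:cocycle}
\tilde\varrho=(1+\eps\kappa)\varrho,\qquad \kappa:G_\Q\to W,\qquad \kappa(st)=\kappa(s)+s\cdot\kappa(t).
\end{equation}

Assume in this part that $\alpha\ne\beta$ and that $(\dagger)$ holds. Hida and Wiles \cite{Hi}, \cite[Theorems 2.2.1 and 2.2.2]{Wi} attach to $\hg$ a continuous two-dimensional representation over the fraction field of its coefficient ring, unramified outside $Np$. We take its dual, to match our convention. A Frobenius element $\tau$ at $\ell\nmid Np$ then has trace $a_\ell(\hg)$ and determinant $\chi(\ell)\langle\ell\rangle^{k-1}$, and there is a line fixed pointwise by $I_p$ on which Frobenius at $p$ acts by $a_p(\hg)$.

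The completed local ring of the family at $g_\alpha$ is a discrete valuation ring with uniformiser $k-1$. Choose a stable lattice over it, and note that the unramified line cuts out a direct summand. Modulo $k-1$ the lattice has the same traces as $\varrho$, so it is isomorphic to $\varrho$. Modulo $(k-1)^2$ it gives a lift $\tilde\varrho_\hg$ such that
\begin{gather}
\label{eq:hida}
\Tr\tilde\varrho_\hg(\tau)=a_\ell+\eps\, a_\ell(g_\alpha'),\qquad
\det\tilde\varrho_\hg(\tau)=\chi(\ell)(1+\eps\log\ell),\\
\label{eq:ordinary}
I_p\text{ fixes a vector congruent to $v_\alpha$ modulo $\eps$.}
\end{gather}

Besides Dirichlet's unit theorem, two classical results will be used. The first is the reciprocity law \cite{Ta} for homomorphisms with values in a $p$-adic vector space.

\begin{theorem*}[Artin]
A continuous homomorphism $\kappa:G_H\to W$ is unramified outside $p$, and there is a unique continuous homomorphism $\Phi:(\cO_H\otimes\Z_p)^\times\to W$ with
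\begin{equation}\label{eq:artin}
\Phi(x)=\sum_{\lambda\nmid p}\ord_\lambda(x)\,\kappa(\Fr_\lambda)\qquad\text{for all $x\in H^\times$ prime to $p$.}
\end{equation}
It maps the factor $\cO_{H_\wp}^\times$ onto the image under $\kappa$ of the inertia group at $\wp$.
\end{theorem*}

\begin{theorem*}[Baker, Brumer \cite{Br}]
The $p$-adic logarithms of multiplicatively independent elements of $\cO_H^\times$ are linearly independent over $\bar\Q$.
\end{theorem*}

\section{The general case}\label{sec:general}

By Dirichlet's theorem, $(\cO_H^\times\otimes L)\oplus L$ is the permutation representation of $G$ on $G/\langle c\rangle$, where $c$ is a complex conjugation. As $\varrho$ is odd and absolutely irreducible,
$$\dim_L(\cO_H^\times\otimes W^L)^G=\dim W^{c=1}-\dim W^G=2-1=1.$$
Choose a generator $U^\times$ of this line. In terms of a basis $(u_i)$ of $\cO_H^\times$ modulo torsion, write
$$U^\times=\sum_i u_i\otimes B_i,\qquad U:=\sum_i\log(u_i)\,B_i\in W.$$

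\begin{lemma}\label{lem:basis}
The endomorphism $U$ is non-zero and has trace zero. Condition $(\dagger)$ implies that $(v_\alpha,Uv_\alpha)$ is a basis of $V$.
\end{lemma}

\begin{proof}
The Baker--Brumer theorem gives $U\ne0$. The $L$-span $X$ of the $B_i$ is non-zero, and it is $G$-stable because $U^\times$ is invariant. Its elements have trace zero, since $\sum u_i\otimes\Tr B_i$ lies in $(\cO_H^\times\otimes L)^G=0$. In particular $\Tr U=0$.

Suppose that $v_\alpha\wedge Uv_\alpha=\sum\log(u_i)\,(v_\alpha\wedge B_iv_\alpha)$ vanishes. By Baker--Brumer, so does every $v_\alpha\wedge B_iv_\alpha$. Thus $X$ preserves the line $Lv_\alpha$, and hence every line in its $G$-orbit. A non-zero endomorphism of trace zero preserves at most two lines, and $\varrho$ is irreducible, so the orbit consists of exactly two lines.

The stabiliser of $Lv_\alpha$ is therefore $G_K$ for a quadratic field $K\subset H$, and $\varrho$ is induced from $K$. The prime $p$ splits in $K$, because its decomposition group preserves $Lv_\alpha$. Finally, $X$ is spanned by the endomorphism $B$ which acts by $1$ and $-1$ on the two lines, and $B$ is fixed by $G_K$. Hence $U^\times=u\otimes B$ with $0\neq u\in\cO_K^\times\otimes L$. So $K$ is real, contrary to $(\dagger)$.
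\end{proof}

Let $A_g\in W$ be the projector defined by
$$A_gv_\alpha=0,\qquad A_g(Uv_\alpha)=Uv_\alpha .$$

\begin{lemma}\label{lem:projector}
An element $A$ of $W$ satisfies $Av_\alpha=0$ and $\Tr(AU)=0$ if and only if $A=\Tr(A)\,A_g$.
\end{lemma}

\begin{proof}
In the basis $(v_\alpha,Uv_\alpha)$, the traceless endomorphism $U$ has matrix $\left(\begin{smallmatrix}0&*\\1&0\end{smallmatrix}\right)$. An endomorphism $A$ which kills $v_\alpha$ has matrix $\left(\begin{smallmatrix}0&x\\0&y\end{smallmatrix}\right)$, and then $\Tr(AU)=x$.
\end{proof}

Thus $A_g$ is the only solution of trace one to these two conditions, which is how it is defined in \cite{DLR}. For $A,B\in W$ and $x\in H^\times$ prime to $p$, put
$$\Phi_A(x):=\sum_{\sigma\in G}\log(\sigma x)\,(\sigma^{-1}\cdot A),\qquad
\xi(x,B):=\sum_{\sigma\in G}\log(\sigma x)\,(\sigma\cdot B),$$
and extend both $\Q$-linearly in $x$. Since the trace is invariant under conjugation,
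\begin{equation}\label{eq:adjoint}
\Tr\big(B\,\Phi_A(x)\big)=\Tr\big(A\,\xi(x,B)\big).
\end{equation}
Summation over $G$ maps $\cO_H^\times\otimes W^L$ onto its invariants, so the $\xi(u,B)$ with $u\in\cO_H^\times$ span $EU$. By \eqref{eq:adjoint},
\begin{equation}\label{eq:units}
\Phi_A(\cO_H^\times)=0\quad\Longleftrightarrow\quad\Tr(AU)=0.
\end{equation}

Given a prime $\ell\nmid Np$, let $\lambda$ be a prime of $H$ above it, of residue degree $f$, and let $\tau_\lambda\in G_\Q$ be a Frobenius element at a place above $\lambda$. Let $u(\lambda)\in H^\times\otimes\Q$ be any $\lambda$-unit of norm $\ell$, that is, any element with divisor $\frac1f\lambda$. The next lemma uses neither $(\dagger)$ nor regularity.

\begin{lemma}\label{lem:reciprocity}
Let $\tilde\varrho=(1+\eps\kappa)\varrho$ be any lift. Then $\kappa$ restricts to a homomorphism on $G_H$, and the map $\Phi$ attached to it is $\Phi_A$ for a unique $A\in W$. Moreover:
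\begin{itemize}
\item[(a)] $\Tr(AU)=0$;
\item[(b)] if $I_p$ fixes a vector congruent to $v\in V$ modulo $\eps$, then $Av=0$;
\item[(c)] for all primes $\ell\nmid Np$,
\begin{align*}
\Tr\tilde\varrho(\tau_\lambda)&=a_\ell+\eps\Tr\big(\varrho(\tau_\lambda)\,\Phi_A(u(\lambda))\big),\\
\det\tilde\varrho(\tau_\lambda)&=\chi(\ell)\big(1+\eps\Tr(A)\log\ell\big).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
As $G_H$ acts trivially on $W$, equation \eqref{eq:cocycle} shows that $\kappa$ is additive on $G_H$ and that $\kappa(s\gamma s^{-1})=s\cdot\kappa(\gamma)$ for $s\in G_\Q$ and $\gamma\in G_H$. So $\Phi$ is $G$-equivariant, by \eqref{eq:artin}.

The logarithm identifies a subgroup of finite index in $(\cO_H\otimes\Z_p)^\times$ with a lattice in $H\otimes\Q_p$. By the linear independence of field embeddings, the functions $x\mapsto\log(\sigma x)$ for $\sigma\in G$ are therefore a basis of the continuous homomorphisms $(\cO_H\otimes\Z_p)^\times\to E$. Hence
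$$\Phi(x)=\sum_{\sigma\in G}\log(\sigma x)\,A_\sigma$$
for unique $A_\sigma\in W$. Comparing the coefficients of $\log(\sigma x)$ in $\Phi(\sigma x)=\sigma\cdot\Phi(x)$ gives $A_1=\sigma\cdot A_\sigma$. Thus $\Phi=\Phi_A$ with $A=A_1$.

(a) By \eqref{eq:artin}, $\Phi$ vanishes on $\cO_H^\times$. Now apply \eqref{eq:units}.

(b) Since $\varrho$ is trivial on $I_p$, the hypothesis says that $\kappa(I_p)$ kills $v$. Hence $\Phi(x)v=0$ for all $x\in\cO_{H_\wp}^\times$. On this factor the functions $\log(\sigma x)$ with $\sigma\wp=\wp$ are linearly independent and the others vanish. It follows that $A_1v=0$.

(c) Write $\tau=\tau_\lambda$. Then $\tau^f$ is a Frobenius element of $G_H$ at $\lambda$, so \eqref{eq:artin} and \eqref{eq:cocycle} give
$$\Phi_A(u(\lambda))=\frac1f\,\kappa(\tau^f)=\frac1f\sum_{i=0}^{f-1}\tau^i\cdot\kappa(\tau).$$
Therefore $\Tr(B\,\kappa(\tau))=\Tr(B\,\Phi_A(u(\lambda)))$ whenever $B$ commutes with $\varrho(\tau)$. The choice $B=\varrho(\tau)$ gives the first formula. The choice $B=1$ gives the second, because $\det(1+\eps\kappa)=1+\eps\Tr\kappa$ and $\sum_\sigma\log(\sigma u(\lambda))=\log\ell$.
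\end{proof}

With the notation $A_g(\lambda):=\Phi_{A_g}(u(\lambda))$, the following is \cite[Theorem 1.10]{DLR}.

\begin{theorem}[Darmon, Lauder, Rotger]\label{thm:main}
If $g$ is regular at $p$ and $(\dagger)$ holds, then
$$a_\ell(g_\alpha')=\Tr\big(\varrho(\tau_\lambda)A_g(\lambda)\big)\qquad\text{for every prime }\ell\nmid Np.$$
\end{theorem}

\begin{proof}
Let $A$ be the endomorphism which Lemma \ref{lem:reciprocity} attaches to $\tilde\varrho_\hg$. Then $\Tr(AU)=0$ by (a), and $Av_\alpha=0$ by (b) and \eqref{eq:ordinary}. Comparing determinants in (c) and \eqref{eq:hida} gives $\Tr A=1$, since $\log\ell\neq0$. So $A=A_g$ by Lemma \ref{lem:projector}. Comparing traces in (c) and \eqref{eq:hida} gives the result.
\end{proof}

\begin{corollary}\label{cor:closed}
Put $U_\ell:=\xi(u(\lambda),\varrho(\tau_\lambda))$. Then
$$a_\ell(g_\alpha')=\frac{v_\alpha\wedge U_\ell\, Uv_\alpha}{v_\alpha\wedge Uv_\alpha}.$$
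\end{corollary}

\begin{proof}
By \eqref{eq:adjoint}, $a_\ell(g_\alpha')=\Tr(A_gU_\ell)$. This is the lower right entry of $U_\ell$ in the basis $(v_\alpha,Uv_\alpha)$.
\end{proof}

\begin{remark}\label{rem:BD}
For a lift which satisfies \eqref{eq:ordinary} and has constant determinant, the proof of the theorem gives $\Tr A=0$, and hence $A=0$. Such a lift is trivial by Lemma \ref{lem:def} below, whose proof is valid for all $g$. This recovers the vanishing of the relative tangent space \cite[Theorem 2.2]{BD}, from which Bella\"iche and Dimitrov deduce that the weight map is \'etale under $(\dagger)$.
\end{remark}

\begin{remark}\label{rem:convention}
The condition $A_gv_\alpha=0$ imposed in \cite{DLR} belongs to the geometric convention, in which the unramified character at $p$ is a subrepresentation. To pass to arithmetic Frobenius elements, replace $\varrho$ by its dual and transpose all endomorphisms. Theorem \ref{thm:main} keeps its form, but $A_g$ is then required to have the $\beta$-eigenline as its image, instead of the $\alpha$-eigenline as its kernel.
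\end{remark}

\section{CM and RM forms}

The description of $A_g$ as a projector gives at once the matrices found in \cite[\S\S2--3]{DLR}. Suppose that $\varrho$ is induced from a character $\psi_g$ of a quadratic field $K$, and let $(e_1,e_2)$ be a basis of eigenvectors for $G_K$, enlarging $L$ if necessary. The diagonal entries of $U^\times$ lie in $\cO_K^\times\otimes L$. If $K$ is imaginary they vanish, so that $U=\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$. If $K$ is real with fundamental unit $u_K$, one may take $U^\times=u_K\otimes\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

When $p$ is inert in $K$, scale the basis so that $v_\alpha=e_1+e_2$. Then $Uv_\alpha$ is proportional to $ae_1+be_2$ in the imaginary case and to $e_1-e_2$ in the real case. Accordingly,
$$A_g=\frac1{a-b}\begin{pmatrix}a&-a\\b&-b\end{pmatrix}\qquad\text{or}\qquad
A_g=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$

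When $p$ splits, $K$ is imaginary by $(\dagger)$, and we may take $v_\alpha=e_1$, with $G_K$ acting on $e_1$ by $\psi_g$. Then $A_g=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. Theorem \ref{thm:main} gives $a_\ell(g_\alpha')=0$ if $\ell$ is inert in $K$, and
$$a_\ell(g_\alpha')=\psi_g(\fl)\log u(\fl')+\psi_g(\fl')\log u(\fl)\qquad\text{if }\ell=\fl\fl',$$
where $u(\fl)\in K^\times\otimes\Q$ has divisor $\fl$. This agrees with the derivative of the explicit family of theta series \cite[Theorem 2.1]{DLR}, and so provides a check on the conventions.

\part{The irregular setting}\label{part:irregular}

Now let $\alpha=\beta$, and drop the assumption $(\dagger)$. In the algebra generated by the Hecke operators $T_\ell$ for $\ell\nmid Np$ and the Atkin operators at the primes dividing $Np$, let $I$ be the annihilator of $g_\alpha$. Let $S_0$ be the space of overconvergent cusp forms over $E$ of weight one, tame level $N$ and character $\chi$ which are killed by $I^2$ and whose first and $p$-th coefficients vanish. Since $p$ splits completely in $H$, one may take $E=\Q_p$ when $L\subset\Q_p$, which is the case considered in \cite{DLR}.

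For $g^\flat\in S_0$, the form $g_\alpha+\eps g^\flat$ is an eigenform over $E[\eps]$. Its Galois representation is a lift of $\varrho$ with constant determinant and with Frobenius traces $a_\ell+\eps\,a_\ell(g^\flat)$. Let $W^\circ\subset W$ be the subspace of trace zero, and let $\Def^0(\varrho)=H^1(\Q,W^\circ)$ be the space of classes of lifts with constant determinant. The following is \cite[Conjecture 4.1]{DLR}.

\begin{conjecture*}[Darmon, Lauder, Rotger]
The map $S_0\to\Def^0(\varrho)$ just described is an isomorphism.
\end{conjecture*}

Betina, Maksoud and Pozzi \cite{BMP} have proved it under non-vanishing hypotheses on certain $p$-adic regulators. Here it is simply a hypothesis of Theorem \ref{thm:irregular}.

\section{The general case}

Lemma \ref{lem:reciprocity} and the first assertion of Lemma \ref{lem:basis} remain valid. They hold with either convention for Frobenius elements, since changing it in \eqref{eq:artin} only changes the sign of $\Phi$. The same is therefore true of the results below.

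\begin{lemma}\label{lem:def}
The maps $\tilde\varrho\mapsto A$ and $w\mapsto[w,U]$ induce isomorphisms
$$\Def^0(\varrho)\ \xrightarrow{\ \sim\ }\ \{A\in W^\circ:\Tr(AU)=0\}\ \xleftarrow{\ \sim\ }\ W^\circ/EU.$$
\end{lemma}

\begin{proof}
As $G$ is finite, restriction identifies $H^1(\Q,W^\circ)$ with the space of continuous equivariant homomorphisms $G_H\to W^\circ$. By the existence theorem of class field theory \cite{Ta} and the finiteness of the class group, $\kappa\mapsto\Phi$ identifies these with the continuous equivariant homomorphisms $(\cO_H\otimes\Z_p)^\times\to W^\circ$ which vanish on $\cO_H^\times$. By the proof of Lemma \ref{lem:reciprocity} and by \eqref{eq:units}, the latter are exactly the $\Phi_A$ with $A\in W^\circ$ and $\Tr(AU)=0$.

Since $U$ is a non-zero element of $W^\circ$, the middle space is a plane and the centraliser of $U$ in $W^\circ$ is $EU$. The second isomorphism now follows from $\Tr([w,U]U)=0$.
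\end{proof}

Let $w_\lambda$ be the trace zero part of $\varrho(\tau_\lambda)$. Following the notation of \cite[\S5]{DLR}, put
$$w(1):=U,\qquad w(\ell):=\frac1{\#G}\,\xi(u(\lambda),w_\lambda),\qquad \det(A,B,C):=\Tr([A,B]C).$$

\begin{theorem}[Darmon, Lauder, Rotger]\label{thm:irregular}
If the conjecture holds, there is an isomorphism $w\mapsto g_w^\flat$ from $W^\circ/Ew(1)$ onto $S_0$ such that
$$a_\ell(g_w^\flat)=\det\big(w,w(1),w(\ell)\big)\qquad\text{for every prime }\ell\nmid Np.$$
\end{theorem}

\begin{proof}
Let $g_w^\flat$ be the form whose lift has endomorphism $A=[w,U]/\#G$. This defines an isomorphism, by Lemma \ref{lem:def} and the conjecture. The values of $\Phi_A$ have trace zero, so Lemma \ref{lem:reciprocity}(c) and \eqref{eq:adjoint} give
\[a_\ell(g_w^\flat)=\Tr\big(w_\lambda\,\Phi_A(u(\lambda))\big)=\Tr\big(A\,\xi(u(\lambda),w_\lambda)\big)=\Tr\big([w,U]\,w(\ell)\big).\qedhere\]
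\end{proof}

\begin{remark}
In \cite[\S5]{DLR} the $\lambda$-unit is given valuation one, instead of norm $\ell$ as in \cite[\S1]{DLR}. This multiplies the right-hand side of the formula by the residue degree $f$, and that factor has to be removed. To see this, suppose that $G\simeq A_4$ and that $A=[w,U]/\#G$ is non-zero. If the formula with the extra factor held for a form with endomorphism $A'$, then for $f=2,3$ the cocycle $\kappa$ attached to $A'-fA$ would satisfy $\Tr(\kappa(s)\varrho(s))=0$ for all $s\in G_\Q$ of order $f$ in $G$, by Chebotarev's theorem. Replacing $s$ by $\gamma s$ with $\gamma\in G_H$ shows that $\kappa(G_H)$ is orthogonal to the trace zero parts of these $\varrho(s)$. They span the irreducible representation $W^\circ$, so $\kappa(G_H)=0$. Thus $A'=2A=3A$, a contradiction.
\end{remark}

\end{document}
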